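# Embedding Graphs into Two-Dimensional Simplicial Complexes Using Planarity Tests and 2-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin de Verdière, Magnard, and Mohar proved that the embeddability of a graph of size $n$ into a two-dimensional simplicial complex with $c$ simplices is NP-complete, and decidable in time $f(c)\cdot n^{O(c)}$. We give a short, self-contained proof, with $f(c)=c^{O(c)}$. It uses neither an algorithm for embedding graphs on surfaces nor graph minor theory.

We fix a depth-first search forest of the graph. If the graph embeds, then $O(c)$ paths of this forest and $O(c)$ further edges confine the rest of it to disks and annuli with simple boundaries. Once these are guessed, what remains is an instance of 2-SAT, computed by planarity tests.

## 1 Introduction

**Embedding graphs into surfaces and complexes.** Whether a graph can be drawn without crossings in a given space is a basic question of computational topology. For the plane, it is solvable in linear time [10]. For surfaces, it is NP-complete [15], and Mohar [12] solved it in linear time for each fixed surface. Colin de Verdière, Magnard, and Mohar [4] considered arbitrary simplicial complexes of dimension at most two, or *2-complexes*. This setting also captures the crossing number and embeddings into pseudosurfaces.

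Two algorithms are known. The one in [4] is a chain of reductions to an embedding extension problem on a surface, which is handed to the core of Mohar's algorithm. That algorithm is long and depends on several further articles. Later, Colin de Verdière and Magnard [3] obtained the running time $2^{\mathrm{poly}(c)}n^2$. They reduce the branchwidth by finding walls and deleting irrelevant vertices, and then run a dynamic program over branch decompositions.

**Our results.** We study the following problem.

> Embed$(n,c)$
> **Input:** A graph $G$ of size $n$ (vertices plus edges) and a 2-complex $\mathscr C$ with $c$ simplices.
> **Question:** Is there a continuous injective map from $G$ to $\mathscr C$?

We reprove both theorems of [4], the second one with an explicit dependence on $c$.

**Theorem 1.1.** *Embed is NP-complete.*

**Theorem 1.2.** *Embed$(n,c)$ can be solved in time $c^{O(c)}\cdot n^{O(c)}$.*

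The only subroutines are planarity testing [10], 2-SAT [1], and a search for three disjoint paths between two vertex sets. On the topological side, we use the classification of surfaces and Euler's formula. We do not recover the fixed-parameter bound of [3].

**Why is 2-SAT not immediately enough?** The general plan goes back to Filotti, Miller, and Reif [9]. One guesses an embedded subgraph made of few paths, so that each remaining part of the graph (each *bridge*) has at most two possible positions. The conflicts between positions then form a 2-SAT instance. Myrvold and Kocay [14] pointed out that the algorithm of [9] mishandles bridges with several placements.

The difficulty is that a face can be incident to both sides of the same path. Think of a path spiraling many times around a cylinder, with bridges joining consecutive turns. Mohar's algorithm has a separate stage that eliminates bridges attached to a single path [11].

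We instead remove the spiral from the guessed subgraph. The face becomes an annulus, and the spiral becomes part of the only bridge that crosses this annulus. That bridge can be tested on its own. Every other way in which a face touches itself is removed by a constant number of cuts.

Several other ingredients are borrowed. The pruning in Section 4.1 is that of tree-cotree decompositions and cut loci [7, 8]. The criterion for drawing bridges in a disk is classical [2], and Lemma 5.2 is a simple case of the cylinder extension problem studied by Mohar [13]. The preprocessing in Sections 2 and 3 follows [3, 4]. We include proofs of all of these.

**Strategy of the proof and organization of the paper.** Section 2 explains how to encode embeddings, and Section 3 disposes of degenerate instances. Section 4 shows that an embeddable graph has an embedding that fits a small *frame*, a system of disks and annuli bounded by tree paths and edges. Section 5 decides whether some embedding fits a given frame. Section 6 tries all small frames.

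## 2 Preliminaries

### 2.1 Complexes and proper embeddings

Graphs may have loops and multiple edges. As in [4], the simplices of $\mathscr C$ are called *nodes*, *segments*, and *triangles*, and a *3-book* consists of three triangles with a common segment. A segment is *isolated* if it lies in no triangle, and is a *boundary segment* if it lies in exactly one.

In this section, $\mathscr C$ has no 3-book. The link of a node is then a disjoint union of circles, arcs, and points. To *detach* a non-isolated node is to replace it with one copy for each component of its link. Detaching all such nodes yields disjoint segments and points, together with a compact surface $\mathscr S$. This surface may be disconnected and may have boundary. Its total Euler genus is $O(c)$.

An embedding of a graph is *proper* if it is piecewise linear, every node in its image is a vertex, and every boundary segment is either an edge or has its interior disjoint from the image.

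**Lemma 2.1.** *If $G$ embeds into $\mathscr C$, then the graph obtained by subdividing each edge $c$ times has a proper embedding.*

*Proof.* An edge passes through at most $c$ nodes, so we can place the new vertices in such a way that only vertices are mapped to nodes. The edges then lift to the detached space. On $\mathscr S$, we push the drawing off the boundary, except at the copies of nodes, and make it piecewise linear, as usual for graphs on surfaces. ∎

### 2.2 Encoding embeddings

A *cellulation* is a properly embedded graph that contains all nodes, covers all boundary and isolated segments, and whose faces are open disks. Each of its edges has at most two *sides*, that is, incidences with faces.

A properly embedded graph of size $k$ extends to a cellulation. First add the missing nodes and the uncovered parts of the boundary and isolated segments. Then, while some face is not a disk, add an edge that does not disconnect it. The second step creates no vertex and no face, so by Euler's formula the result has size $O(k+c)$.

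**Lemma 2.2.** *Up to a homeomorphism of $\mathscr C$, a proper embedding of a graph of size $k$ can be encoded with $O((k+c)\log(k+c))$ bits. In polynomial time, one can check that a string encodes an embedding, and compute its faces and their closures.*

*Proof.* Extend the graph to a cellulation and subdivide barycentrically twice. This gives a triangulation $\mathscr D$ of $\mathscr C$ with $O(k+c)$ simplices, containing the graph as a subcomplex. The string lists $\mathscr D$ and this subcomplex. It also indicates what corresponds in $\mathscr D$ to the nodes of $\mathscr C$, to their link components, and to the boundary and isolated segments.

We must check that this correspondence extends to a homeomorphism. Detach the indicated nodes in both complexes, and check that the segments and points match and that the remaining parts are surfaces. We are then given a homeomorphism between the boundaries of two surfaces, and a bijection between finitely many interior points. By the classification of surfaces, these extend if and only if:

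- they induce a bijection between the connected components;
- matched components have the same Euler characteristic and orientability;
- matched orientable components can be oriented so that the map between their boundaries preserves orientation.

These conditions, and the faces, are easily computed from the triangulations. ∎

### 2.3 Bridges

Let $K$ be a graph that may share vertices and edges with $G$. Its other vertices and edges are *auxiliary*. A *bridge* of $K$ is either an edge of $G$ not in $K$ with both ends in $K$, or a component of $G-V(K)$ together with the edges joining it to $K$. The vertices of a bridge that lie in $K$ are its *attachments*.

Two subsets of a circle *avoid* each other if some two points cut the circle into two closed arcs, one containing each subset. Two bridges avoid each other on a cycle if their sets of attachments on that cycle do.

## 3 Reduction to graphs with no planar component

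**Proposition 3.1.** *In time $c^{O(c)}n^{O(1)}$, an instance of Embed can be solved, or replaced with an equivalent instance on the same complex such that:*

- *$\mathscr C$ has no 3-book;*
- *$G$ is simple, has size $O(cn)$, and has $O(c)$ components, none of them planar;*
- *if $G$ has an embedding, it has a proper one.*

*Proof.* If $\mathscr C$ has a 3-book, it is well known that every graph embeds. Indeed, two of the three triangles form a disk, in which we draw $G$ with finitely many simple crossings. A homeomorphism of this disk brings a short piece of one strand of each crossing onto the common segment. We reroute these pieces through the third triangle.

Suppose that $\mathscr C$ has no triangle. Among the components of $G$ that are paths, including single vertices, keep only $c+1$ if there are more. This is harmless: in any embedding, one of those kept misses the nodes, and there is room next to it for those deleted. Dissolve the vertices of degree two, leaving one on each cycle component. If the result embeds, it has size $O(c)$, because its vertices of degree at least three lie at nodes and its components missing the nodes are paths. We then go through the strings of Lemma 2.2 for graphs of size $O(c)$, and test by brute force whether one of them encodes a subdivision of our graph.

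Otherwise, a piecewise linear embedding leaves a small disk free in some triangle, so we may delete the planar components of $G$. In an embedding of what remains, at most $c$ components contain a node. The others lie in $\mathscr S$ and have disjoint neighborhoods of positive genus, so there are $O(c)$ of them. We reject if $G$ has more components than this allows. Finally, we subdivide each edge $c$ times and apply Lemma 2.1. ∎

In Sections 4 and 5 we assume these properties. We also fix a **depth-first search forest** $T$ of $G$, with one root per component. Thus every edge of $G$ joins a vertex to one of its descendants.

## 4 Reduction to small frames

A *frame* consists of the following data.

- A graph $K$ as in Section 2.3, properly embedded in $\mathscr C$.
- Some faces of $K$, called *regions*, each of which is the interior of a closed disk or closed annulus embedded in $\mathscr C$. The annular regions are *tubes*. The boundary circles of a region are cycles of $K$, called its *rims*. A cycle bounding two regions counts as two rims.
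- For each tube, a bridge called its *core*, with attachments on both rims of the tube and nowhere else. Distinct tubes have distinct cores.

The frame is *small* if $K$ is a subdivision of a properly embedded graph of size $O(c)$, each edge of which either becomes a path of $T$ or remains a single edge. The vertices and edges of that graph are the *branch vertices* and *branches* of $K$. The implied constant is absolute, and is the one given by the proof below.

An embedding of $G$ *fits* the frame if, together with the embedding of $K$, it forms an embedding of $G\cup K$ in which:

- every bridge lies in a region;
- every tube contains its core, and contains no other bridge attached to both of its rims.

The goal of this section is the following statement.

**Proposition 4.1.** *If $G$ embeds into $\mathscr C$, then some embedding of $G$ fits a small frame.*

### 4.1 Cutting the complex into lenses and bands

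Fix a proper embedding of $G$. Extend it to a cellulation $M$, and add diagonals until every face has at most three sides. The vertices of $M$ outside $G$ are nodes, and we add them to $T$ as one-vertex trees. Call a vertex *marked* if it is a node or a root. There are $O(c)$ marked vertices. The corners of faces at an unmarked vertex, if there are any, form a single circle around it.

We declare $O(c)$ faces to be *special*. We take every face with a side on a boundary segment. For each marked vertex and each circle in its link, we also take one face with a corner in that circle. This ensures the following property, which persists when more faces become special.

> (∗) If some corners of non-special faces form a full circle around a vertex $v$, then $v$ is unmarked and has no other corner.

Let $\Gamma$ be the dual graph with one vertex for each face of $M$, and one edge for each edge of $M$ that has two sides and is not in $T$. Its maximum degree is at most three.

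**Lemma 4.2.** *After declaring $O(c)$ more faces special, deleting the special faces from $\Gamma$ leaves $O(c)$ trees, each joined to the special faces by one or two edges.*

*Proof.* Every component of $\Gamma$ contains a special face. Otherwise, consider the sum modulo 2 of the boundaries of its faces. The edges outside $T$ cancel, so this sum is a cycle modulo 2 in the forest $T$, and hence is zero. These faces thus fill a component of $\mathscr S$ without boundary. Such a component contains a copy of a node, and therefore a special face, a contradiction.

The forest $T$ has $O(c)$ trees and $|\chi(\mathscr C)|\le c$. Euler's formula therefore gives $|E(\Gamma)|\le |V(\Gamma)|+O(c)$. Repeatedly delete non-special vertices of degree one from $\Gamma$, which preserves this inequality. In the remaining graph, all vertices of degree less than two are special, so only $O(c)$ vertices have degree three. Declare those special too.

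The other remaining vertices form paths between special faces, and the deleted vertices form pendant trees. Every component of $\Gamma$ minus the special faces is thus a tree with one or two edges to special faces. There are at most three such components per special face. ∎

Take one of these trees and glue its faces along the edges dual to it. This gives an abstract polygon, with a natural map to $\mathscr C$. One or two of its sides are shared with special faces, and we call them *gates*. The rest of its boundary consists of one or two walks in $T$.

Whenever such a walk traverses an edge $uv$ and immediately returns along $vu$, we *zip* these two sides together. The polygon remains a disk, and $v$ becomes an interior point. By (∗), $v$ is unmarked and its whole neighborhood in $\mathscr C$ lies in that disk. When no more zipping is possible, the walks are paths of $T$, possibly reduced to one vertex. We call them *shores*, and we call the disk a *piece*. A piece with one gate is a *lens*. A piece with two gates is a *band*, and has a left and a right shore.

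The interior of a piece embeds into $\mathscr C$ as an open set, disjoint from the piece's own boundary, from the other pieces, and from the special faces. Consequently, **a piece is a closed disk embedded in $\mathscr C$, unless it is a band whose two shores meet.** If they meet, they do so in a path, since both are paths in a forest.

The *bridges of a piece* are the bridges of its boundary that are drawn inside it. The next lemma is our only use of depth-first search.

**Lemma 4.3.** *Any two interior vertices of a piece that belong to the same bridge are joined by a path of $T$ interior to the piece.*

*Proof.* When $v$ is zipped along $uv$, every other edge of $T$ at $v$ leads to a vertex zipped earlier. By induction, the component of $T-uv$ containing $v$ consists of zipped vertices. It contains no root, so it is the set of descendants of $v$. The interior vertices thus form a disjoint union of maximal subtrees, each closed under taking descendants. No edge of $G$ joins two of these subtrees. ∎

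### 4.2 Bands whose shores share an edge

**Lemma 4.4.** *For a band whose shores share an edge, one of the following holds.*

1. *Declaring one of its faces special replaces it with at most one lens and at most two bands, and in each new band the shores share no edge.*
2. *Its image is an annulus embedded in $\mathscr C$. Each boundary cycle consists of a gate and a path of $T$, and exactly one bridge inside the annulus is attached to both cycles.*

*Proof.* Consider the polygon before zipping. Let $e_0,\dots,e_m$ be the edges dual to the path of $\Gamma$ that runs through it from one gate $e_0$ to the other gate $e_m$. Each $e_j$ joins the left walk to the right walk, and these edges occur in order along both walks.

Let $Q$ be the intersection of the shores. An edge has at most two sides, so an edge traversed by both walks is traversed exactly once by each. Such an edge survives the zipping. Hence the edges traversed by both walks are exactly those of $Q$.

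Number them $t_1,\dots,t_k$ in the order of the left walk, from $e_0$ to $e_m$. The right walk traverses them in the same order or in the reverse order. Let $\ell_j$ and $r_j$ be the numbers of edges of $Q$ that the left and right walks traverse before reaching $e_j$. Both sequences are nondecreasing and go from $0$ to $k$.

Declaring special the face between $e_j$ and $e_{j+1}$ leaves at most one lens and two possibly empty bands. One band runs from $e_0$ to $e_j$, and the other from $e_{j+1}$ to $e_m$. Their walks are the corresponding parts of the original walks. For outcome 1, it thus suffices that in neither part is an edge of $Q$ traversed by both walks.

**Case 1: the order is reversed, or $k=1$.** Take the last $j$ with $\ell_j+r_j\le k$. Before $e_j$, the walks traverse an initial and a final part of $Q$ with at most $k$ edges in total, so these parts share no edge. The same holds after $e_{j+1}$, because $(k-\ell_{j+1})+(k-r_{j+1})<k$.

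**Case 2: the order is the same, and no $j$ satisfies both $0<\ell_j<k$ and $0<r_j<k$.** Take the last $j$ with $\min(\ell_j,r_j)=0$. Then $\max(\ell_{j+1},r_{j+1})=k$. In each of the two parts, one of the walks traverses no edge of $Q$ at all.

**Case 3: the order is the same, and some $j$ satisfies $0<\ell_j<k$ and $0<r_j<k$.** The two shores run along $Q$ in the same direction, so gluing the two copies of $Q$ turns the band into an annulus. It is embedded in $\mathscr C$, because the shores meet only in $Q$. Its boundary cycles are $e_0$ and $e_m$, each closed up by a path of $T$. By (∗), the inner vertices of $Q$ are unmarked and have their whole neighborhoods in the annulus.

Let $T'$ be the component of $T-t_1-t_k$ containing these inner vertices. It consists of them and of the zipped subtrees hanging from them, so it lies in the interior of the annulus. By the choice of $j$, it contains both ends of $e_j$. The cycle formed by $e_j$ and a path of $T'$ crosses the band from left to right and closes up along $Q$. It therefore goes once around the annulus.

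Every path of $G$ across the annulus meets this cycle in a vertex, and hence meets $T'$. So only the bridge containing $T'$ can be attached to both boundary cycles. It is attached to both, by $t_1$ and $t_k$. This is outcome 2. ∎

### 4.3 Bands whose shores share a single vertex

**Lemma 4.5.** *Let $\Delta$ be a band whose shores meet in a single vertex. Possibly after redrawing its bridges inside $\Delta$, we can find two disks in $\Delta$ that have disjoint interiors, are embedded in $\mathscr C$, and whose union contains these bridges. Their boundaries consist of parts of $\partial\Delta$, at most two further edges, and at most one further path of $T$. No edge of $G$ crosses these boundaries.*

*Proof.* The two copies of the common vertex $q$ cut $\partial\Delta$ into two arcs $U$ and $V$. Each of them is mapped onto a cycle through $q$.

Suppose that some bridge has an attachment in $U-q$ and another in $V-q$. By Lemma 4.3, it joins them by a path that is a single edge, or consists of an edge, a path of $T$, and an edge. This path cuts $\Delta$ into two disks. Each contains only one copy of $q$, and so is embedded in $\mathscr C$.

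Otherwise, the bridges can be split into two families, one attached only to the cycle $U$ and the other only to the cycle $V$. Collapsing the arc $V$ to a point gives a drawing of the first family in a disk bounded by the cycle $U$. Similarly, we obtain a drawing of the second family in a disk bounded by $V$.

Orient $\partial\Delta$, and remove from each of the arcs $U$ and $V$ its last edge and last vertex. This leaves two disjoint paths in $\partial\Delta$, possibly reduced to single vertices. Erase the bridges, and draw in $\Delta$ an auxiliary edge alongside each path, cutting off two disjoint thin disks. Each contains one copy of $q$, and so is embedded in $\mathscr C$. Their boundaries carry the vertices of the cycles $U$ and $V$, respectively, in the same cyclic orders. We transfer the two drawings into them. ∎

*Proof of Proposition 4.1.* Apply Lemma 4.4 to every band whose shores share an edge. Then apply Lemma 4.5 to every band whose shores share exactly one vertex. The regions are the lenses, the bands with disjoint shores, the annuli of Lemma 4.4, and the disks of Lemma 4.5. The core of an annulus is its unique bridge attached to both boundary cycles.

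Let $K$ consist of the vertices and edges of $M$ that are not interior to a piece or an annulus, together with the edges and paths given by Lemma 4.5. This defines a frame, and the embedding fits it.

It remains to show that the frame is small. The graph $K$ is the union of the nodes, the boundaries of $O(c)$ special faces, pieces, and regions, and the isolated segments. An isolated segment carries at most one edge outside $T$, since two such edges would enclose a component of $G$ that is a path, and hence planar. So $K$ is a union of $O(c)$ vertices, edges, and paths of $T$.

These paths form a forest with $O(c)$ leaves, and hence with $O(c)$ vertices of degree at least three. We take as branch vertices these vertices, the nodes, and the ends of all the edges and paths just listed. ∎

## 5 Solving the problem for a given frame

We now show that a small frame leaves only a 2-SAT instance to solve.

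**Proposition 5.1.** *Given a small frame, one can decide in time $c^{O(c)}n^{O(1)}$ whether some embedding of $G$ fits it.*

We first treat each core on its own.

**Lemma 5.2.** *One can decide in polynomial time whether a core can be drawn in its tube.*

*Proof.* Let $B$ be the core, let $Z$ and $Z'$ be the rims, and let $H=Z\cup B\cup Z'$. If $H$ is not planar, the answer is no. Otherwise, in every drawing of $H$ on the sphere, $B$ lies in the annulus between $Z$ and $Z'$. Fix a direction on each rim. The two directions are either parallel or opposite in this annulus, and we call this the *sign* of the drawing. The tube prescribes a sign, and the question is whether some drawing has it.

If $H$ has three disjoint paths from $Z$ to $Z'$, the cyclic orders of their ends determine the sign. It then suffices to inspect one drawing.

Otherwise, both signs occur. By Menger's theorem, we can write $H=H_1\cup H_2$ with $Z\subseteq H_1$ and $Z'\subseteq H_2$, where $H_1\cap H_2$ consists of one or two vertices and there are as many disjoint paths from $Z$ to $Z'$. If there is one common vertex, glue drawings of $H_1$ and $H_2$ at that vertex. If there are two, $x$ and $y$, then each $H_i$ contains a path from $x$ to $y$ through its rim. Hence $H_1+xy$ and $H_2+xy$ are planar, and we glue their drawings along the new edge $xy$ and delete it. In both cases, mirroring the drawing of $H_2$ before gluing changes the sign. ∎

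Let $B$ be a bridge that is not a core. A rim $Z$ is *admissible* for $B$ if:

- $Z$ contains all attachments of $B$, and $Z\cup B$ is planar;
- when $Z$ is a rim of a tube, $B$ avoids the core of that tube on $Z$.

As $G$ has no planar component, a bridge with an admissible rim has at least one attachment. An *assignment* gives each non-core bridge an admissible rim, in such a way that any two bridges with the same rim avoid each other on it.

**Lemma 5.3.** *Some embedding fits the frame if and only if every core can be drawn in its tube and an assignment exists.*

*Proof.* Suppose that an embedding fits. Each non-core bridge lies in a region and is attached to only one rim of that region. Assign it to this rim. For a disk, the required conditions follow from the Jordan curve theorem. For a tube, they follow in the same way after capping the other rim with a disk.

For the converse, let $A_1,\dots,A_p$ be nonempty finite subsets of the boundary of a disk that pairwise avoid each other. We claim that the disk contains closed disks $D_1,\dots,D_p$, disjoint except on its boundary, such that $D_i$ meets this boundary exactly in $A_i$. Indeed, draw $D_i$ for some $A_i$ with at least two points. This leaves one smaller disk for each gap between consecutive points of $A_i$. Every other set lies in the closure of one gap, so we can continue by induction. Singletons are added last.

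For a disk region with rim $Z$, apply the claim to the attachment sets of the bridges assigned to $Z$. Each such bridge $B$ can be drawn in its own disk $D_i$, because $Z\cup B$ is planar.

For a tube, do the same in two abstract disks, one for each rim. In each, include the attachments of the core on that rim as one more set. Make a hole in each of the two disks $D_i$ reserved for the core, and glue along the holes so as to obtain the sign of the tube. The result is a copy of the tube, in which the two reserved disks have merged into an annulus. The attachments of the core appear on this annulus in the same cyclic orders, and with the same sign, as on the tube. So the core can be drawn there. ∎

*Proof of Proposition 5.1.* We test the cores with Lemma 5.2 and compute the admissible rims of the other bridges. We reject if a core fails or a bridge has no admissible rim. By Lemma 5.3, it remains to look for an assignment.

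First consider the non-core bridges attached only to branch vertices. Put two of them in the same *class* if they have the same set of attachments and this set has size at most two. Each of the others forms a class by itself.

If an assignment exists, there is one that is constant on each class. Indeed, with at most two attachments, the planarity of $Z\cup B$ does not depend on the cycle $Z$ containing them. Moreover, the members of a class avoid each other, and all avoid the same sets. So they can all join any one of them.

In such an assignment, a rim with $k$ branch vertices receives $O(k)$ classes. To see this, note that their attachment sets are distinct and pairwise avoid each other, so they can be drawn as non-crossing stars in a disk. By Euler's formula, there are at most $k$ sets of size one, $2k$ of size two, and $k$ of larger size. Since $\mathscr C$ has no 3-book, each branch lies on at most two rims. So there are $O(c)$ rims and $O(c)$ classes in total. We reject if there are more classes, and otherwise try all $c^{O(c)}$ ways of giving them admissible rims.

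Every remaining non-core bridge has an attachment inside a branch. A rim through that attachment contains the whole branch, so **the bridge has at most two admissible rims**. We represent its choice by a Boolean variable, or by a constant if it has only one. Whenever two bridges do not avoid each other on a rim, we forbid that they both choose it. This is a clause with at most two literals, so we obtain a 2-SAT instance of polynomial size. ∎

## 6 Proof of Theorems 1.1 and 1.2

*Proof of Theorem 1.2.* Apply Proposition 3.1 and compute $T$. Up to a homeomorphism of $\mathscr C$, a small frame is specified by the following choices:

- the embedded graph of branch vertices and branches, and the set of regions, for which Lemma 2.2 gives $c^{O(c)}$ possibilities;
- for each branch vertex, a vertex of $G$ or the label "auxiliary";
- for each branch, whether it is the path of $T$ between its ends, the edge of $G$ between its ends, or an auxiliary edge;
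- for each tube, its core.

There are $(cn)^{O(c)}$ possibilities in all. For each, we check in polynomial time that it defines a frame. In particular, the chosen vertices must be distinct, and the branches must exist, share no edge, and meet one another and the branch vertices only at their ends. We then apply Proposition 5.1, and accept if some frame admits a fitting embedding.

If we accept, then $G$ embeds. If $G$ embeds, then we accept, by Proposition 4.1. The running time is $(cn)^{O(c)}=c^{O(c)}\cdot n^{O(c)}$. ∎

*Proof of Theorem 1.1.* If $\mathscr C$ has a 3-book, the instance is positive, as shown in Section 3. Otherwise, by Lemmas 2.1 and 2.2, a positive instance has a certificate of polynomial size that can be checked in polynomial time. It consists of the encoding of a proper embedding of a subdivision of $G$, with its vertices and edges labeled. Hence Embed is in NP.

Thomassen [15] proved that it is NP-hard to decide, given $G$ and $g$, whether $G$ embeds into the orientable surface with $g$ handles. The answer is yes if $g\ge|E(G)|$. Otherwise, a triangulation of that surface can be built in time polynomial in the size of $G$. Hence Embed is NP-hard. ∎
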